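\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ic}{\mathcal I}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\title[A short proof of global Strichartz estimates]{A short proof of global in time
Strichartz estimates for fractional Schr\"odinger equations on asymptotically
Euclidean manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

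\begin{document}

\begin{abstract}
We give a short proof of Dinh's global in time Strichartz estimates for
$e^{-it\Lambda_g^\sigma}$, $\sigma\in(0,\infty)\setminus\{1\}$, where
$\Lambda_g=\sqrt{-\Delta_g}$ and $g$ is a non-trapping long range perturbation of the
Euclidean metric. We also recover the low frequency estimates, which need no
assumption on the geodesics, and the exterior estimates under a polynomial resolvent
bound. Endpoints are included, and all statements hold for $d\geq2$. We bound a
spectrally localized solution pointwise by finitely many distorted free waves and by
an error which is absorbed in the Strichartz norm. One construction on a half-space,
independent of $\sigma$, serves at all frequencies and in all regions. No
pseudo-differential calculus, local energy decay or microlocal propagation estimate
is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a smooth Riemannian metric on $\R^d$, $d\geq2$, and put
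$\Lambda_g=\sqrt{-\Delta_g}$. This paper is about the equation
\begin{equation}\label{equation}
i\partial_tu-\Lambda_g^\sigma u=0,\qquad u(0)=u_0,\qquad
\sigma\in(0,\infty)\setminus\{1\}.
\end{equation}
For $\sigma=2$ this is the Schr\"odinger equation. Fractional orders occur in Laskin's
version of quantum mechanics \cite{Laskin}. We call a pair $(p,q)$ \emph{admissible} if
\[
p\in[2,\infty],\qquad q\in[2,\infty),\qquad \frac2p+\frac dq\leq\frac d2,
\]
and we then set $\gamma_{p,q}=\frac d2-\frac dq-\frac\sigma p$.

For the flat metric, stationary phase and the theorem of Keel and Tao \cite{KeelTao}
give $\|u\|_{L^p(\R,L^q)}\leq C\|u_0\|_{\dot H^{\gamma_{p,q}}}$ for all admissible pairs.
On a compact manifold one has only local in time estimates, in general with a loss of
derivatives when $\sigma>1$; see \cite{BGT,DinhCompact}.

On asymptotically flat spaces, most of the literature concerns $\sigma=2$. Staffilani
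and Tataru \cite{ST} used local smoothing to treat compactly supported perturbations.
Bouclet and Tzvetkov \cite{BT1,BT2} reached long range perturbations through the
parametrix of Isozaki and Kitada \cite{IK}, either locally in time or with the low
frequencies removed. Global estimates at all frequencies are due to Tataru \cite{Tataru}
and Marzuola, Metcalfe and Tataru \cite{MMT}, and on asymptotically conic manifolds to
Hassell and Zhang \cite{HZ} and Bouclet and Mizutani \cite{BM}. Dinh \cite{Dinh} extended
the method of \cite{BT2,BM} to every $\sigma\neq1$. We know of no other proof in that
generality.

The proof in \cite{Dinh} goes through $L^1\to L^\infty$ bounds for the microlocalized
propagator itself. These require two pseudo-differential calculi and two
Isozaki--Kitada parametrices for the fractional operator, one of each at high and at
low frequency. The remainders are handled by bounds on powers of the resolvent and by
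several microlocal propagation estimates. Compact sets need a further, time dependent
parametrix. Our purpose is to prove the same theorems without this apparatus.

We assume throughout that, for some $\rho\in(0,1]$ and all multi-indices $\alpha$,
\begin{equation}\label{assumption}
C^{-1}I\leq g(x)\leq CI,\qquad
|\partial^\alpha(g(x)-I)|\leq C_\alpha\scal x^{-\rho-|\alpha|}.
\end{equation}
The restriction $\rho\leq1$ costs nothing, and it is equivalent to impose
\eqref{assumption} on $g^{-1}=(g^{jk})$. Let $P$ be the self-adjoint realization of
$-\Delta_g$ on $L^2(\R^d,d_gx)$, and let
$\|u_0\|_{\dot H^\gamma_g}=\|\Lambda_g^\gamma u_0\|_{L^2}$. We take data $u_0\in L^2$ whose
spectral support is a compact subset of $(0,\infty)$. This class contains the one used
in \cite{Dinh}, and the estimates extend to $\dot H^{\gamma_{p,q}}_g$ by density. Fix
$f_0\in C_0^\infty(\R)$ with $f_0=1$ on $[-1,1]$, and write
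\[
u(t)=e^{-it\Lambda_g^\sigma}u_0,\qquad u_{\rm low}=f_0(P)u,\qquad
u_{\rm high}=(1-f_0)(P)u.
\]
The metric is \emph{non-trapping} if every non-constant geodesic tends to infinity in
both time directions. The four theorems below contain Theorems 1.1--1.4 of \cite{Dinh},
in the same order.

\begin{theorem}\label{thm high}
Let $d\geq2$, and let $g$ satisfy \eqref{assumption} and be non-trapping. For every
admissible $(p,q)$,
\[
\|u_{\rm high}\|_{L^p(\R,L^q)}\leq C\|u_0\|_{\dot H_g^{\gamma_{p,q}}}.
\]
\end{theorem}

Far from the origin, a polynomial bound on the resolvent can replace non-trapping.

\begin{theorem}\label{thm exterior}
Let $d\geq2$ and let $g$ satisfy \eqref{assumption}. Suppose that there is $M>0$ such
that, for each $\chi\in C_0^\infty(\R^d)$,
\begin{equation}\label{polynomial}
\|\chi(P-z\pm i0)^{-1}\chi\|_{L^2\to L^2}\leq C_\chi z^M,\qquad z\geq1.
\end{equation}
Then there is $R>0$ such that, for every admissible $(p,q)$,
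\[
\|\one_{\{|x|>R\}}u_{\rm high}\|_{L^p(\R,L^q)}\leq C\|u_0\|_{\dot H_g^{\gamma_{p,q}}}.
\]
\end{theorem}

At low frequency the geodesic flow plays no role.

\begin{theorem}\label{thm low}
Let $d\geq2$ and let $g$ satisfy \eqref{assumption}. For every admissible $(p,q)$,
\[
\|u_{\rm low}\|_{L^p(\R,L^q)}\leq C\|u_0\|_{\dot H_g^{\gamma_{p,q}}}.
\]
\end{theorem}

The case $d=2$ of Theorem \ref{thm low} was left open in \cite{Dinh}. We owe it to the
later resolvent estimates of Bouclet and Burq \cite{BB}. For $\sigma=2$, compare
\cite{MMT}. Adding Theorems \ref{thm high} and \ref{thm low} gives the main result.

\begin{theorem}\label{thm main}
Let $d\geq2$, and let $g$ satisfy \eqref{assumption} and be non-trapping. For every
$\sigma\in(0,\infty)\setminus\{1\}$ and every admissible $(p,q)$,
\[
\|e^{-it\Lambda_g^\sigma}u_0\|_{L^p(\R,L^q)}\leq C\|u_0\|_{\dot H_g^{\gamma_{p,q}}}.
\]
\end{theorem}

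The inhomogeneous estimates of \cite{Dinh} follow from Theorem \ref{thm main} by duality
and the Christ--Kiselev lemma. We have nothing to add to that deduction.

Here is the idea of the proof. Rescale to frequency one. On a half-space where $g$ is
nearly flat, there are approximate eigenfunctions $e^{i\phi(x,\xi)}a(x,\xi)$ of $P$. Let
$J$ test a function against them, and let $B$ superpose the waves $e^{i\phi(x,\xi)}$.
Cook's argument for the \emph{ordinary} Schr\"odinger group gives
\begin{equation}\label{idea}
BJ=BW+\int E(s)e^{-isP}\,ds,\qquad WP=|\xi|^2W,
\end{equation}
where $E(s)$ has a small and rapidly decaying kernel. Apply this identity to $u(t)$.
Since $W$ intertwines all functions of $P$, the first term is the distorted free wave
$Be^{-it|\xi|^\sigma}Wu_0$, to which \cite{KeelTao} applies. The second term is a small
average of translates of other solutions of \eqref{equation}, with data $e^{-isP}u_0$.
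It is therefore absorbed by the best constant in the estimate being proved. For the
same reason, $BJ$ only has to approximate a Fourier multiplier up to a small error, so
no symbolic calculus is needed.

Several ingredients are borrowed. The phase and amplitude are those of Isozaki and
Kitada \cite{IK}, and their use for Strichartz estimates goes back to \cite{BT1}. The
rescaling at low frequency is as in \cite{BM}. Cook's method and the invariance
principle for wave operators are classical \cite{RS3}, and transferring dispersive
bounds through wave operators is familiar from Yajima's work \cite{Yajima}. The closest
precedent for \eqref{idea} is the argument of \cite{Tataru,MMT}, where an outgoing
parametrix is paired with the solution and its error is controlled by local smoothing.
Inside compact sets we pay for a cutoff with local smoothing, as in \cite{ST}. What we
contribute is the use of \eqref{idea} together with absorption, and the reduction of all
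regimes to one half-space construction.

Apart from textbook material, we quote Gaussian heat kernel bounds and the associated
multiplier theorem, the Keel--Tao theorem, and bounds for the first power of the cutoff
resolvent. No variable coefficient parametrix or Strichartz estimate is quoted.

Section \ref{sec tools} collects the spectral tools. Section \ref{sec reduction} derives
the theorems from a pointwise inequality. Section \ref{sec IK} contains the half-space
construction. Sections \ref{sec inside} and \ref{sec outside} use it to prove the
pointwise inequality inside and outside compact sets.

\smallskip
\noindent\textbf{Notation.} We write $\|\cdot\|$ for $L^2$ norms and $L^2$ operator norms,
and $L^pL^q$ for $L^p(\R,L^q(\R^d))$. We fix an integer $N\geq1$, with $N\geq M+1$ when
\eqref{polynomial} is assumed. The proofs involve a frequency $\lambda>0$ and a parameter
$\ep\in(0,1)$, which is small in terms of $g,\sigma,N$ only. In the proofs, constants $C$
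are independent of $\lambda,\ep,p,q$. Constants $C_\ep$ may depend on $\ep,p,q$, but not
on $\lambda$.

\section{Functional calculus and smoothing estimates}\label{sec tools}

For $\lambda>0$ put
\[
g_\lambda(x)=g(x/\lambda),\qquad P_\lambda=-\Delta_{g_\lambda},\qquad L=\max(1,\lambda).
\]
The dilation $v\mapsto v(\cdot/\lambda)$ conjugates $\lambda^{-2}P$ to $P_\lambda$. The
metrics $g_\lambda$ are uniformly elliptic, and
\begin{equation}\label{scaled}
|\partial^\alpha(g_\lambda-I)(x)|\leq
C_\alpha\min\big(\lambda^{-|\alpha|},\ \lambda^\rho|x|^{-\rho-|\alpha|}\big).
\end{equation}

\subsection{Functional calculus}
The first lemma is standard.

\begin{lem}\label{lem LP}
Let $f\in C_0^\infty((0,\infty))$ and $\lambda_k=(1+\ep)^{k/2}$, $k\in\mathbb Z$. For all
$n\geq0$ and $2\leq q<\infty$,
\begin{align}
|f(P_\lambda)v|&\leq C_n\scal\cdot^{-n}*|v|,\label{kernel}\\
\Big\|\sum_kf(\lambda_k^{-2}P)v_k\Big\|_{L^q}&\leq
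C_\ep\Big(\sum_k\|v_k\|_{L^q}^2\Big)^{1/2}.\label{LP}
\end{align}
\end{lem}

\begin{proof}
By uniform ellipticity, the kernel of $e^{-tP_\lambda}$ is at most
$Ct^{-d/2}e^{-|x-y|^2/Ct}$ for all $t>0$ \cite{Aronson,SC}. Write
$f(P_\lambda)=e^{-P_\lambda}F(\sqrt{P_\lambda})e^{-P_\lambda}$ with $F\in C_0^\infty(\R)$
even. Fourier inversion and finite propagation speed for $\cos(s\sqrt{P_\lambda})$ show
that $F(\sqrt{P_\lambda})$ has norm $O(\scal\delta^{-n})$ between unit cubes at distance
$\delta$. Composing with the two heat kernels gives \eqref{kernel}.

The Gaussian bound also implies that $F(P)$ is bounded on $L^{q'}$, with a norm
controlled by $\sup_{z>0}\max_{j\leq d+1}|z^jF^{(j)}(z)|$ \cite[Theorem 3.1]{DOS}. Apply
this to $F=\sum_k\pm\bar f(\lambda_k^{-2}\cdot)$. Khintchine's inequality bounds the
corresponding square function on $L^{q'}$. Duality and Minkowski's inequality give
\eqref{LP}.
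\end{proof}

Put $c=1/(4\sqrt d)$. Choose real functions $b_j^\pm$, $1\leq j\leq d$, with
\[
b_j^\pm\in C_0^\infty\big(\{\tfrac14<|\xi|<4,\ \pm\xi_j>c\}\big),\qquad
\eta:=\sum_{j,\pm}(b_j^\pm)^2=1\ \text{ for }\ \tfrac12\leq|\xi|\leq2.
\]
All errors will be measured by convolution with
\[
K(x)=|x|^{\frac12-d}\scal x^{-N-1}.
\]
Note that $\scal x^NK\in L^1$ and $\scal x^{-N-d-1}\leq K(x)$. The next lemma is proved by
Levi's device of freezing the coefficients.

\begin{lem}\label{lem freeze}
Let $G$ be a smooth metric with $|\partial^\alpha(G-I)|\leq C\ep$ on the ball
$B(x,\frac1{2\ep})$ for $|\alpha|\leq2$. Then every smooth $v\in L^2$ satisfies
\[
|v(x)-\eta(D)v(x)|\leq C\,K*|(-\Delta_G-1)v|(x)+C\ep\,K*|v|(x).
\]
\end{lem}

\begin{proof}
Let $p(\xi)=\sum G^{jk}(x)\xi_j\xi_k$. For small $\ep$, the function $(1-\eta)/(p-1)$ is a
symbol of order $-2$, and hence of order $-3/2$, with uniform bounds. Its inverse Fourier
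transform $\Phi$ therefore satisfies \cite[Chapter VI, \S4]{Stein}
\[
|\partial^\alpha\Phi(z)|\leq C|z|^{\frac32-d-|\alpha|}\scal z^{-N-2},\qquad|\alpha|\leq2.
\]
Let $\chi(y)=\chi_0(\ep(y-x))$, where $\chi_0\in C_0^\infty(B(0,\frac12);[0,1])$ equals $1$
near $0$. Then
\[
v(x)-\eta(D)(\chi v)(x)=\Phi*\big((p(D)-1)(\chi v)\big)(x).
\]
Moving derivatives to the left of the coefficients gives
\[
(p(D)-1)(\chi v)=\chi(-\Delta_G-1)v+\sum_{|\alpha|\leq2}\partial^\alpha(c_\alpha v).
\]
The second order coefficients are $\chi(y)(G^{jk}(y)-G^{jk}(x))=O(\ep|x-y|)$, and the
others are $O(\ep)$. Integrate by parts in the region $|x-y|>\delta$. The boundary terms
are $O(\delta^{1/2})$ and disappear as $\delta\to0$. Since
$|\Phi|+|\nabla\Phi|+|z||\nabla^2\Phi|\leq CK$, we obtain the stated bound with
$\eta(D)(\chi v)$ in place of $\eta(D)v$. Finally $|1-\chi(y)|\leq C\ep|x-y|$, so
$|\eta(D)((1-\chi)v)(x)|\leq C\ep K*|v|(x)$.
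\end{proof}

\subsection{Smoothing estimates}
Put
\[
\mathcal R(r,\lambda)=\max_\pm\|\one_{B(0,r)}(P-\lambda^2\pm i0)^{-1}\one_{B(0,r)}\|.
\]
We use three known facts, valid under \eqref{assumption} for each fixed $r$.
\begin{enumerate}
\item[(R1)] The boundary values of the cutoff resolvent exist in norm, locally uniformly
in $\lambda>0$. In particular $\mathcal R(r,\cdot)$ is locally bounded
\cite{JMP,KochTataru}.
\item[(R2)] If $g$ is non-trapping, then $\mathcal R(r,\lambda)\leq C_r\lambda^{-1}$ for
$\lambda\geq1$ \cite{Robert,Vodev}.
\item[(R3)] For small $\lambda$, one has $\mathcal R(r/\lambda,\lambda)\leq C_r\lambda^{-2}$.
\end{enumerate}
For $d\geq3$, (R3) is contained in \cite[Theorem 1.2]{BR}. For all $d\geq2$ it follows from
\cite[Theorem 2.4 and Proposition 3.1]{BB}, which state that
\[
\|(A_\lambda-i)^{-1}(\lambda^{-2}P-1\pm i0)^{-1}(A_\lambda+i)^{-1}\|\leq C_r
\]
for small $\lambda$. Here $A_\lambda$ is a self-adjoint generator of dilations, cut off so
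that its coefficients vanish near $B(0,r/\lambda)$, and $r$ may be taken as large as we
like. For $v$ supported in that ball we have $(A_\lambda+i)^{-1}v=-iv$, which gives (R3).

Fix $\lambda_0\geq1$ with $\supp f_0\subset[-\lambda_0^2,\lambda_0^2]$.

\begin{prop}\label{prop smoothing}
Let $\nu,r>0$ and $v\in\Ran\one_{[1,2]}(P_\lambda)$. Then
\begin{equation}\label{smoothing}
\int_\R\|\one_{B(0,rL)}e^{-itP_\lambda^\nu}v\|^2\,dt\leq C_{r,\nu}L^m\|v\|^2
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $\lambda\leq\lambda_0$, with $m=0$;
\item[(b)] $\lambda\geq1$ and $g$ is non-trapping, with $m=1$;
\item[(c)] $\lambda\geq1$ and \eqref{polynomial} holds, with $m=2M+2$.
\end{enumerate}
\end{prop}

\begin{proof}
For $z\in[1,2]$, scaling and (R1)--(R3) or \eqref{polynomial} give
\[
\|\one_{B(0,rL)}(P_\lambda-z\pm i0)^{-1}\one_{B(0,rL)}\|
\leq\lambda^2\mathcal R(rL/\lambda,\lambda\sqrt z)\leq C_rL^m.
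\]
By Stone's formula, $\|\one_{B(0,rL)}\one_I(P_\lambda)\|^2\leq C_rL^m|I|$ for intervals
$I\subset[1,2]$. The map $z\mapsto z^\nu$ is bi-Lipschitz on $[1,2]$. We conclude by Kato's
inequality \cite[Theorem XIII.25]{RS4}, which says that for $H$ self-adjoint and $A$
bounded,
\[
\int_\R\|Ae^{-itH}v\|^2\,dt\leq2\pi\sup_I\frac{\|A\one_I(H)\|^2}{|I|}\,\|v\|^2.\qedhere
\]
\end{proof}

\section{Reduction of the problem}\label{sec reduction}

\subsection{A pointwise inequality}
Set
\[
\Hc=\Ran\one_{[1,1+\ep)}(P_\lambda),\qquad U(t)=e^{-itP_\lambda^{\sigma/2}},\qquad
r=6\sqrt d\,\ep^{-1/\rho}L.
\]
Elements of $\Hc$ are smooth. From now on, $f\in C_0^\infty((0,\infty))$ is a fixed function
equal to $1$ on $[1,2]$, so that $f(P_\lambda)v=v$ on $\Hc$. For $v\in\Hc$ define
\[
\Ec v=K*|v|+K*|\ep^{-1}(P_\lambda-1)v|+\int_\R K*|e^{-isP_\lambda}v|\,\frac{ds}{\scal s^2}.
\]
The three operators applied to $v$ here are contractions of $\Hc$ which commute with
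$U(t)$.

\begin{defi}
A set $\Omega\subset\R^d$ is \emph{controlled with size $A$} if there is a map
$v\mapsto\Mc v\geq0$ such that, for all $v\in\Hc$ and all admissible $(p,q)$,
\begin{equation}\label{controlled}
|v|\leq\Mc v+C\ep\,\Ec v\quad\text{a.e. on }\Omega,\qquad
\|\Mc U(t)v\|_{L^pL^q}\leq C_\ep A\|v\|.
\end{equation}
\end{defi}

A union of $C_\ep$ sets controlled with size $A$ is again controlled with size $A$. Indeed,
we add the maps $\Mc$, while the constant in front of $\ep\Ec v$ does not grow because the
inequality is pointwise.

\begin{prop}\label{prop key}
For $\ep$ small enough, the following hold.
\begin{enumerate}
\item In each case of Proposition \ref{prop smoothing}, $\{|x|\leq r\}$ is controlled with
size $L^{m/2}$.
\item If $g$ is non-trapping and $\lambda\geq\ep^{-2}$, then $\{|x|\leq r\}$ is controlled
with size $1$.
\item For every $\lambda>0$, $\{|x|\geq r\}$ is controlled with size $1$.
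\end{enumerate}
\end{prop}

Items 1 and 2 are proved in Section \ref{sec inside}, and item 3 in Section
\ref{sec outside}. We first deduce the theorems.

\subsection{Absorption of the error}

\begin{prop}\label{prop unit}
Let $\ep$ be small enough, $v\in\Hc$, and $(p,q)$ admissible. In cases \emph{(a)} and
\emph{(b)} of Proposition \ref{prop smoothing},
\begin{equation}\label{unit}
\|U(t)v\|_{L^pL^q}\leq C_\ep\|v\|.
\end{equation}
In case \emph{(c)},
\begin{equation}\label{unit trapped}
\|U(t)v\|_{L^pL^q}\leq C_\ep\lambda^{M+1}\|v\|,\qquad
\|\one_{\{|x|\geq2r\}}U(t)v\|_{L^pL^q}\leq C_\ep\|v\|.
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop key}, $\{|x|\leq r\}$ is controlled with size $A=1$ in cases (a)
and (b). (In case (b), use item 1 for $\lambda\leq\ep^{-2}$.) In case (c) it is controlled
with size $A=\lambda^{M+1}$.

Let $w$ be a weight with $0<w\leq1$ and $w(x)\leq(1+|x-y|)^Nw(y)$. For a bounded interval
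$I$, set
\[
S=\sup\big\{\|wU(t)v\|_{L^p(I,L^q)}:\ v\in\Hc,\ \|v\|\leq1\big\}.
\]
This is finite, since $\|v\|_{L^q}\leq C\|v\|$ on $\Hc$ by \eqref{kernel}. As
$\scal x^NK\in L^1$, the inequalities of Young and Minkowski give
\[
\|w\,\Ec U(t)v\|_{L^p(I,L^q)}\leq CS\|v\|.
\]
Apply \eqref{controlled} to $U(t)v$, inside and outside the ball of radius $r$. This yields
\[
S\leq C_\ep\Big(1+A\sup_{|x|\leq r}w(x)\Big)+C\ep S.
\]
Choose $\ep$ with $C\ep\leq\frac12$, absorb the last term, and let $I$ increase to $\R$. The
choice $w=1$ gives \eqref{unit} and the first bound in \eqref{unit trapped}. For the second
bound take $w(x)=(1+(2r-|x|)_+)^{-N}$. This weight equals $1$ for $|x|\geq2r$, and it is at
most $\lambda^{-N}\leq A^{-1}$ for $|x|\leq r$.
\end{proof}

\subsection{Proof of the theorems}
Fix $\ep$ as above. It does not depend on $(p,q)$. Let $\tilde u$ denote $u_{\rm low}$ or
$u_{\rm high}$, and put
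\[
u_k=\one_{[\lambda_k^2,\lambda_{k+1}^2)}(P)\tilde u,\qquad
a_k=\lambda_k^{\gamma_{p,q}}\|u_k(0)\|.
\]
Then $\tilde u=\sum_kf(\lambda_k^{-2}P)u_k$ is a finite sum, and
$\sum_ka_k^2\leq C_\ep\|u_0\|^2_{\dot H_g^{\gamma_{p,q}}}$. For $u_{\rm low}$ only frequencies
$\lambda_k\leq\lambda_0$ occur, and for $u_{\rm high}$ only frequencies $\lambda_k\geq1$.

The function $u_k(\lambda_k^{-\sigma}t,x/\lambda_k)$ has the form $U(t)v$, with $v\in\Hc$ and
$\lambda=\lambda_k$. Under the hypotheses of Theorem \ref{thm high} or \ref{thm low},
\eqref{unit} thus rescales to $\|u_k\|_{L^pL^q}\leq C_\ep a_k$. Since $p\geq2$, \eqref{LP} and
Minkowski's inequality give
\[
\|\tilde u\|_{L^pL^q}\leq C_\ep\Big(\sum_ka_k^2\Big)^{1/2}.
\]
This proves Theorems \ref{thm high} and \ref{thm low}, and hence Theorem \ref{thm main}.

For Theorem \ref{thm exterior}, let $R=24\sqrt d\,\ep^{-1/\rho}$. Now \eqref{unit trapped}
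rescales to
\[
\|u_k\|_{L^pL^q}\leq C_\ep\lambda_k^{M+1}a_k,\qquad
\|\one_{\{|x|\geq R/2\}}u_k\|_{L^pL^q}\leq C_\ep a_k.
\]
The sum $\sum_kf(\lambda_k^{-2}P)\one_{\{|x|\geq R/2\}}u_k$ is estimated by \eqref{LP} as
before. By \eqref{kernel} and scaling, the operator
$\one_{\{|x|>R\}}f(\lambda_k^{-2}P)\one_{\{|x|<R/2\}}$ has norm $O(\lambda_k^{-M-2})$ on $L^q$.
The remaining terms therefore contribute at most
$C_\ep\sum_{k\geq0}\lambda_k^{-1}a_k\leq C_\ep(\sum_ka_k^2)^{1/2}$ on $\{|x|>R\}$. \qed

\section{The Isozaki--Kitada construction on a half-space}\label{sec IK}

Let $\ell\geq1/\ep$ and
\[
\Pi=\{x\in\R^d:x_1>\ell\},\qquad\Sigma=\{\xi\in\R^d:\tfrac14<|\xi|<4,\ \xi_1>c\},\qquad
\theta(x)=\ep(\ell/x_1)^\rho.
\]
For a function $h$ on $\Pi\times\Sigma$ and a positive function $w$ on $\Pi$, the notation
$h\prec w$ means that
\[
|\partial_x^\alpha\partial_\xi^\beta h(x,\xi)|\leq C_{\alpha\beta}\,w(x)\,x_1^{-|\alpha|}
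\]
for all $\alpha,\beta$, with constants independent of $\ep$ and $\ell$. We fix $n=N+d+4$.

\subsection{Phase and amplitude}

\begin{lem}\label{lem WKB}
Let $G$ be a metric on $\Pi$ with $G-I\prec\theta$. If $\ep$ is small, there are smooth
functions $\phi$ and $a$ on $\Pi\times\Sigma$, with $\phi$ real, such that
\[
\nabla_x\phi-\xi\prec\ep,\qquad a-1\prec\ep,\qquad
e^{-i\phi}(-\Delta_G-|\xi|^2)(e^{i\phi}a)\prec x_1^{-n}.
\]
\end{lem}

\begin{proof}
\emph{Rays.} The Christoffel symbols of $G$ satisfy $\Gamma\prec\theta/x_1$. We look for the
geodesic $X(t)=x+\int_0^tV$, $t\geq0$, whose velocity tends to $\xi$. Its equation is
\[
V=\xi+F(x,V),\qquad F(x,V)(t)=\int_t^\infty\Gamma(X(s))\big(V(s),V(s)\big)\,ds.
\]
We solve it among continuous functions with $\|V-\xi\|_\infty\leq c/2$. For these,
\begin{equation}\label{escape}
X_1(s)\geq x_1+cs/2.
\end{equation}
A variation $(\delta x,\delta V)$ moves $X(s)$ by at most
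$(x_1+s)(|\delta x|/x_1+\|\delta V\|_\infty)$, and each derivative of $\Gamma$ gains a factor
$X_1(s)^{-1}$. So if $\delta x$ is measured in units of $x_1$, then $F$ and each of its
Fr\'echet derivatives are bounded by a constant times
\[
\int_0^\infty\ep\ell^\rho(x_1+s)^{-1-\rho}\,ds=\theta(x)/\rho.
\]
For small $\ep$, the contraction principle gives a unique solution $V(t,x,\xi)$. It is
smooth in $(x,\xi)$ by the implicit function theorem. Differentiating the equation gives,
by induction, $V-\xi\prec\theta$ uniformly in $t$. In particular,
\begin{equation}\label{flow}
|\partial_x^\alpha\partial_\xi^\beta X(t)|\leq C_{\alpha\beta}(x_1+t)x_1^{-|\alpha|},\qquad
|\alpha|+|\beta|\geq1.
\end{equation}

\emph{Phase.} Let $Z(x,\xi)=V(0,x,\xi)$, so that $Z-\xi\prec\theta$. By uniqueness,
$V(t,x,\xi)=Z(X(t),\xi)$. Thus $X(t)$ is the flow of the vector field $Z$, and
$\nabla_ZZ=0$. The speed of a geodesic is constant, so letting $t\to\infty$ gives
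$|Z|_G=|\xi|$. The one-form $\zeta=G(Z,\cdot)$ therefore satisfies
\[
\iota_Zd\zeta=G(\nabla_ZZ,\cdot)-\tfrac12d|Z|_G^2=0.
\]
By Cartan's formula, $d\zeta=X(t)^*d\zeta$. Now $\partial_xZ\prec\theta/x_1$ is integrable
along the flow by \eqref{escape}, so $\partial_xX(t)$ is bounded by Gronwall's lemma. Also
$d\zeta\to0$ as $x_1\to\infty$. Letting $t\to\infty$, we get $d\zeta=0$. Let $\phi$ be the
primitive of $\zeta$ on $\Pi$ which vanishes at a fixed point. Then
\[
\nabla_x\phi-\xi=GZ-\xi\prec\theta,\qquad|d\phi|_G=|\xi|,\qquad
\Delta_G\phi=\operatorname{div}_GZ\prec\theta/x_1.
\]

\emph{Amplitude.} For any $a$,
\[
e^{-i\phi}(-\Delta_G-|\xi|^2)(e^{i\phi}a)=-i(2Z+\Delta_G\phi)a-\Delta_Ga.
\]
Put $\Ic h(x,\xi)=\int_0^\infty h(X(t),\xi)\,dt$. If $h\prec\theta x_1^{-k}$ with $k\geq1$, then
the chain rule, \eqref{escape} and \eqref{flow} give
\[
|\partial_x^\alpha\partial_\xi^\beta[h(X(t),\xi)]|\leq
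C_{\alpha\beta}\,\ep\ell^\rho(x_1+t)^{-k-\rho}x_1^{-|\alpha|}.
\]
Hence $\Ic h\prec\theta x_1^{1-k}$, and $Z\Ic h=-h$. Define
\[
a_0=\exp\big(\tfrac12\Ic\Delta_G\phi\big),\qquad
a_{k+1}=-\tfrac i2\,a_0\,\Ic\big(a_0^{-1}\Delta_Ga_k\big).
\]
Then $a_0^{\pm1}-1\prec\theta$ and, by induction, $a_k\prec\theta x_1^{-k}$ for $k\geq1$.
Moreover,
\[
(2Z+\Delta_G\phi)a_0=0,\qquad-i(2Z+\Delta_G\phi)a_{k+1}=\Delta_Ga_k.
\]
For $a=a_0+\dots+a_n$ the residual telescopes to $-\Delta_Ga_n\prec x_1^{-n}$.
\end{proof}

\subsection{Oscillatory integrals}
Fix a real $b\in C_0^\infty(\Sigma)$. For $x,y\in\Pi$ let
$\psi(\xi)=\phi(x,\xi)-\phi(y,\xi)$. Since $\Pi$ is convex,
\begin{equation}\label{psi}
\big|\partial_\xi^\beta\big(\psi(\xi)-(x-y)\cdot\xi\big)\big|\leq C_\beta\,\ep|x-y|
\quad\text{for all }\beta.
\end{equation}
This is the only property of $\psi$ used in the next lemma. Put $\kappa=c/9$.

\begin{lem}\label{lem osc}
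Let $\psi$ be real and satisfy \eqref{psi}, with $\ep$ small.
\begin{enumerate}
\item Suppose that $s=0$, or that for one choice of sign
\begin{equation}\label{nonstationary}
\pm s\geq0\quad\text{and}\quad\pm(y_1-x_1)\leq\kappa(|s|+|x-y|).
\end{equation}
Then, for every integer $k\geq0$,
\[
\Big|\int e^{i(\psi+s|\xi|^2)}b^2h\,d\xi\Big|\leq C_k\|h\|_{C^k(\Sigma)}(1+|s|+|x-y|)^{-k}.
\]
\item For all $t\in\R$, we have
$\big|\int e^{i(\psi-t|\xi|^\sigma)}b^2\,d\xi\big|\leq C\scal t^{-d/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $\delta=|s|+|x-y|$ and $\Theta=|x-y+2s\xi|$. If $s=0$, then $\Theta=\delta$. Under
\eqref{nonstationary}, the first component of $x-y+2s\xi$ shows that
$2c|s|\leq\Theta+\kappa\delta$. Since $|\xi|<4$,
\[
\delta\leq\Theta+9|s|\leq\Big(1+\frac9{2c}\Big)\Theta+\frac\delta2.
\]
In both cases $\Theta\geq c\delta/11$. By \eqref{psi}, the gradient of the phase has length at
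least $c\delta/22$, and all derivatives of the phase are $O(\delta)$. Now integrate by parts
$k$ times.

2. Let $C_1=4\sup_\Sigma|\nabla|\xi|^\sigma|$. If $|x-y|\geq C_1|t|$, the gradient of the phase
has length at least $|x-y|/2$, and we integrate by parts. Otherwise the phase is $t$ times a
function with bounded derivatives, whose Hessian is $-\nabla^2|\xi|^\sigma+O(\ep)$. We have
\[
\det\nabla^2|\xi|^\sigma=\sigma^d(\sigma-1)|\xi|^{d(\sigma-2)}\neq0.
\]
So for small $\ep$ the Hessian is uniformly non-degenerate, and stationary phase
\cite[\S7.7]{Hormander} gives the bound.
\end{proof}

Item 2 is the only place where we use $\sigma\neq1$.

\subsection{The wave operator}
We now allow $P_\lambda$ to be written in any affine coordinates whose linear part and its
inverse are bounded by $C$. This changes $\Ec$ and the $L^q$ norms by bounded factors only,
so it does not affect \eqref{controlled}. Let $\mu\,dx$ be the Riemannian measure of
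$P_\lambda$. We consider a set $\Omega$, a metric $G$ on $\Pi$ and a smooth function
$0\leq\chi\leq1$ supported in $\Pi$, with the following properties.
\begin{enumerate}
\item[(H1)] $G-I\prec\theta$, and $G$ agrees with the metric of $P_\lambda$ on $\supp\chi$.
\item[(H2)] $|\partial^\alpha\chi|\leq C_\alpha\ell^{-|\alpha|}$, and $\chi=1$ on $B(x,\ell/2)$
for every $x\in\Omega$.
\end{enumerate}
For an amplitude $h(y,\xi)$ vanishing for $y\notin\Pi$, define
$T_h:L^2(\mu\,dy)\to L^2(\Sigma)$ by
\[
T_hv(\xi)=b(\xi)\int e^{-i\phi(y,\xi)}\,\overline{h(y,\xi)}\,v(y)\mu(y)\,dy.
\]
Let $P_0$ be multiplication by $|\xi|^2$ on $L^2(\Sigma)$. With respect to $\mu\,dy$, the
kernel of $T_h^*e^{isP_0}T_{h'}$ is
\begin{equation}\label{composition}
\int e^{i(\psi+s|\xi|^2)}\,b(\xi)^2\,h(x,\xi)\,\overline{h'(y,\xi)}\,d\xi.
\end{equation}
Lemma \ref{lem osc} with $s=0$ and Schur's test, applied to $T_h^*T_h$, give
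\begin{equation}\label{L2}
\|T_h\|\leq C\sup_y\|h(y,\cdot)\|_{C^{d+1}(\Sigma)}.
\end{equation}
Define $\omega$ by $(P_\lambda-|\xi|^2)(\chi e^{i\phi}a)=e^{i\phi}\omega$. It vanishes for
$y\notin\supp\chi$. By Lemma \ref{lem WKB} and Leibniz's rule,
\begin{equation}\label{omega}
|\partial_\xi^\beta\omega(y,\xi)|\leq
C_\beta\big(\ell^{-1}\one_{\supp\nabla\chi}(y)+y_1^{-n}\big).
\end{equation}
Set
\[
B=(2\pi)^{-d}T_{\one_\Omega}^*,\qquad J=T_{\chi a},\qquad Q=T_\omega.
\]
These operators are bounded by \eqref{L2}. Green's formula gives
\begin{equation}\label{commutator}
JP_\lambda=P_0J+Q
\end{equation}
on the core $C_0^\infty(\R^d)$ of $P_\lambda$, and hence on $\Hc$.

Our last two hypotheses concern a partition $\supp\chi=Y_-\sqcup Y_+$. Write
$Q_\pm=Q\one_{Y_\pm}$.
\begin{enumerate}
\item[(H3)] If $x\in\Omega$, $y\in Y_\mp$, $\pm s\geq0$ and
$\pm(y_1-x_1)>\kappa(|s|+|x-y|)$, then $\chi=1$ near $y$ and
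$y_1\geq\kappa(\ell+|s|+|x-y|)$.
\item[(H4)] For all $v\in\Hc$ and $w\in L^2(\Sigma)$,
\[
\int_\R\big|\scal{e^{isP_0}Q_+e^{-isP_\lambda}v,w}\big|\,ds\leq C_\ep\|v\|\|w\|.
\]
\end{enumerate}
In geometric terms, (H3) says that forward rays from $\Omega$ miss the part of
$\supp\nabla\chi$ lying in $Y_-$, and that backward rays miss the part lying in $Y_+$.

\begin{prop}\label{prop wave}
Assume \emph{(H1)--(H4)}. There is a bounded operator $W:\Hc\to L^2(\Sigma)$ such that, for
$v\in\Hc$ and admissible $(p,q)$,
\[
|b^2(D)v-BWv|\leq C\ep\,\Ec v\quad\text{a.e. on }\Omega,\qquad
\|BWU(t)v\|_{L^pL^q}\leq C_\ep\|v\|.
\]
\end{prop}

\begin{proof}
\emph{Step 1: $BJ$ is close to $b^2(D)$.} For $x\in\Omega$, the kernel of $BJ$ with respect
to $dy$ is
\[
(2\pi)^{-d}\chi(y)\int e^{i\psi}\,b^2\,\overline{a(y,\xi)}\,\mu(y)\,d\xi.
\]
We make three replacements, using Lemma \ref{lem osc} with $s=0$ each time. First we replace
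$\bar a\mu$ by $1$; the difference is $\prec\ep$. Next we replace $\psi$ by $(x-y)\cdot\xi$,
interpolating linearly between the two phases. All intermediate phases satisfy \eqref{psi},
and differentiation in the interpolation parameter produces an amplitude which is
$O(\ep|x-y|)$ with all its derivatives. Last we replace $\chi(y)$ by $1$, using
$|1-\chi(y)|\leq C\ep|x-y|$. Each replacement costs $O(\ep\scal{x-y}^{1-n})$, and the result
is the kernel of $b^2(D)$. Thus
\begin{equation}\label{step1}
|b^2(D)v-BJv|\leq C\ep\,K*|v|\quad\text{on }\Omega.
\end{equation}

\emph{Step 2: the error kernel.} Let $E(s)=Be^{isP_0}Q_\mp$ for $\pm s>0$. We claim that
its kernel satisfies
\begin{equation}\label{step2}
|E(s,x,y)|\leq C(\ell+|s|+|x-y|)^{-n}\leq C\ep\scal s^{-2}K(x-y).
\end{equation}
The second inequality holds because $\ell\geq1/\ep$ and $n=N+d+4$. For the first we use
\eqref{composition} and \eqref{omega}, with $x\in\Omega$ and $y\in Y_\mp$. If
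\eqref{nonstationary} fails, then by (H3) the amplitude itself has the required size. If
\eqref{nonstationary} holds, Lemma \ref{lem osc} gives a factor $(1+|s|+|x-y|)^{-n}$. This is
enough: either $y\in\supp\nabla\chi$, and then $|x-y|\geq\ell/2$ by (H2), or the amplitude is
$O(\ell^{-n})$ with all its $\xi$-derivatives.

\emph{Step 3: Cook's formula.} Let $J_T=e^{iTP_0}Je^{-iTP_\lambda}$, acting on $\Hc$. By
\eqref{commutator},
\begin{equation}\label{cook}
J=J_T+i\int_0^Te^{isP_0}Qe^{-isP_\lambda}\,ds.
\end{equation}
The means $\frac1\tau\int_0^\tau J_T\,dT$ are uniformly bounded. They therefore converge in the
weak operator topology along some sequence $\tau\to\infty$, to a limit $W_0$ with
$\|W_0\|\leq\|J\|$. Replacing $T$ by $T+s$ changes the mean by at most $2|s|\|J\|/\tau$ in
norm. Hence $e^{isP_0}W_0e^{-isP_\lambda}=W_0$.

By (H4), the weak integral
\[
W_+=i\int_\R e^{isP_0}Q_+e^{-isP_\lambda}\,ds
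\]
has norm at most $C_\ep$, and it has the same invariance. So $W=W_0+W_+$ satisfies
\begin{equation}\label{intertwine}
\|W\|\leq C_\ep,\qquad We^{-isP_\lambda}=e^{-isP_0}W.
\end{equation}
Apply $B$ to \eqref{cook}, average in $T$, and pass to the limit. In the term containing
$Q_+$, write $\int_0^\infty=\int_\R-\int_{-\infty}^0$. We obtain
\[
BJ=BW+i\int_\R\operatorname{sgn}(s)\,E(s)e^{-isP_\lambda}\,ds,
\]
where the integral converges in norm by \eqref{step2}. Together with \eqref{step1} and
\eqref{step2}, this proves the pointwise bound.

\emph{Step 4: the main term.} By Fourier inversion, \eqref{intertwine} extends to all smooth
functions of $P_\lambda|_\Hc$ and $P_0$, whose spectra lie in $[\frac1{16},16]$. Thus
\[
BWU(t)v=B(t)Wv,\qquad B(t)=Be^{-it|\xi|^\sigma}.
\]
By \eqref{L2} and item 2 of Lemma \ref{lem osc},
\[
\|B(t)\|\leq C,\qquad\|B(t)B(t')^*\|_{L^1\to L^\infty}\leq C\scal{t-t'}^{-d/2}.
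\]
By \cite[Theorem 1.2]{KeelTao}, these two bounds imply that $w\mapsto B(t)w$ is bounded from
$L^2(\Sigma)$ to $L^pL^q$ for every admissible pair, endpoints included.
\end{proof}

\begin{coro}\label{coro controlled}
Let $\Omega\subset\R^d$. Suppose that for each $j$, after exchanging $x_1$ and $x_j$ and
translating, one can choose $G,\chi,Y_\pm$ so that \emph{(H1)--(H4)} hold for each real
$b\in C_0^\infty(\Sigma)$. Then $\Omega$ is controlled with size $1$.
\end{coro}

\begin{proof}
By (H1) and (H2), Lemma \ref{lem freeze} applies at every point of $\Omega$. It gives
\[
|v|\leq\sum_{j,\pm}|(b_j^\pm)^2(D)v|+C\ep\,\Ec v\quad\text{on }\Omega.
\]
Proposition \ref{prop wave} bounds each term with $b_j^+$ by $|BWv|+C\ep\Ec v$, for suitable
$B$ and $W$. For the other terms, note that $|(b_j^-)^2(D)v|=|b^2(D)\bar v|$ with
$b(\xi)=b_j^-(-\xi)$. Since $P_\lambda$ has real coefficients, we have $\bar v\in\Hc$,
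$\Ec\bar v=\Ec v$ and $\overline{U(t)v}=U(-t)\bar v$. So Proposition \ref{prop wave} applies to
these terms too. Take for $\Mc v$ the sum of the $2d$ resulting functions $|BWv|$ and
$|BW\bar v|$.
\end{proof}

\section{Strichartz estimates inside compact sets}\label{sec inside}

\begin{proof}[Proof of item 1 of Proposition \ref{prop key}]
We use $v=f(P_\lambda)v$ and \eqref{kernel}. If $|x|\leq r$ and $|y|\geq2r$, then
$\scal{x-y}^{-1}\leq1/r\leq\ep$. Hence, on $\{|x|\leq r\}$,
\[
|v|\leq\Mc v+C\ep\,K*|v|,\qquad\Mc v=C\scal\cdot^{-d-1}*|\one_{B(0,2r)}v|.
\]
By Young's inequality, $\|\Mc U(t)v\|_{L^q}\leq C\|\one_{B(0,2r)}U(t)v\|$. The right side is
at most $C\|v\|$ for every $t$, and its $L^2(\R)$ norm is at most $C_\ep L^{m/2}\|v\|$ by
\eqref{smoothing}. So its $L^p(\R)$ norm is at most $C_\ep L^{m/2}\|v\|$ for $p\geq2$.
\end{proof}

\begin{proof}[Proof of item 2 of Proposition \ref{prop key}]
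Take $\ell=\ep\lambda\geq1/\ep$ and a point $x^0$ of $\{|x|\leq r\}$. Make a linear change of
coordinates after which $g_\lambda(x^0)=I$, and let $\Omega=B(x^0,\kappa\ell/2)$ in the new
coordinates. Since $r=C_\ep\ell$, the ball $\{|x|\leq r\}$ is covered by $C_\ep$ such sets. It
is therefore enough to check the hypotheses of Corollary \ref{coro controlled} for $\Omega$.

After exchanging $x_1$ and $x_j$, translate so that $x^0=(4\ell,0,\dots,0)$. By
\eqref{scaled},
\[
|\partial^\alpha(g_\lambda-I)|\leq C_\alpha\ep\ell^{-|\alpha|}\quad\text{on }B(x^0,3\ell).
\]
Let $\chi_1$ and $\chi$ be cutoffs at scale $\ell$. We take $\chi_1$ equal to $1$ on
$B(x^0,2\ell)$ and supported in $B(x^0,3\ell)$, and $\chi$ equal to $1$ on $B(x^0,\ell)$ and
supported in $B(x^0,2\ell)$. Then $G=I+\chi_1(g_\lambda-I)$ and $\chi$ satisfy (H1) and (H2).

Let $Y_+$ be the part of $\supp\chi$ where $y_1>4\ell$, and let $Y_-$ be the rest. For
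$x\in\Omega$ and $y\in Y_\mp$ we have $\pm(y_1-x_1)\leq\kappa\ell/2$. The assumption in (H3) thus
forces $|s|+|x-y|<\ell/2$, and both conclusions of (H3) follow.

It remains to check (H4). By \eqref{omega} and \eqref{L2}, we have
$\|Q^*e^{-isP_0}Q\|\leq C\ell^{-2}$ for all $s$. If $|s|\geq4\ell/\kappa$, then
\eqref{nonstationary} holds for all $x,y\in\supp\chi$. The kernel of this operator is then
$O(\ell^{-2}|s|^{-d-2})$, so its norm is $O(\ell^{d-2}|s|^{-d-2})$. Hence
\[
\int_\R\|Q^*e^{-isP_0}Q\|\,ds\leq C\ell^{-1}.
\]
By the $TT^*$ argument and Young's inequality in $s$,
\[
\int_\R\|Q^*e^{-isP_0}w\|^2\,ds\leq C\ell^{-1}\|w\|^2.
\]
In the original coordinates, $\supp\chi$ lies in $B(0,C_\ep\lambda)$. So case (b) of
Proposition \ref{prop smoothing}, with $\nu=1$, gives
\[
\int_\R\|\one_{Y_+}e^{-isP_\lambda}v\|^2\,ds\leq C_\ep\ell\|v\|^2.
\]
Now (H4) follows from the last two bounds by the Cauchy--Schwarz inequality.
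\end{proof}

\section{Strichartz estimates outside compact sets}\label{sec outside}

\begin{proof}[Proof of item 3 of Proposition \ref{prop key}]
Take $\ell=\ep^{-1/\rho}L\geq1/\ep$, so that $r=6\sqrt d\,\ell$. Every unit vector has all its
coordinates equal to $1/\sqrt d$ in some orthonormal basis. In that basis, nearby unit
vectors have all their coordinates greater than $1/(2\sqrt d)$. By compactness of the sphere,
$\{|x|\geq r\}$ is therefore covered by finitely many rotations of the orthant
\[
\Omega=\{x:\ x_j>3\ell\ \text{ for }j=1,\dots,d\},
\]
and their number depends only on $d$. Both $\Omega$ and the form of \eqref{scaled} are
invariant under permutations of the coordinates, and \eqref{scaled} is also invariant under
rotations. So it suffices to check (H1)--(H4) for $\Omega$ with $j=1$.

Let $G=g_\lambda$. Since $\lambda^\rho\leq\ep\ell^\rho$ and $|x|\geq x_1$, \eqref{scaled} gives
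$G-I\prec\theta$ on $\Pi$. Let $\chi(x)=\chi_0(x_1/\ell)$, where $\chi_0$ is supported in
$(1,\infty)$ and equals $1$ on $[2,\infty)$. Then (H1) and (H2) hold. Take $Y_+=\emptyset$, so
that (H4) is trivial. In (H3) only the upper sign occurs, and its assumption gives
\[
y_1>x_1+\kappa(s+|x-y|)>3\ell+\kappa(s+|x-y|).
\]
Both conclusions of (H3) follow, and Corollary \ref{coro controlled} applies.
\end{proof}

This completes the proof of Proposition \ref{prop key}, and with it the proof of Theorems
\ref{thm high}--\ref{thm main}.

\end{document}
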